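\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\title{A short proof that hyperbolic links are not generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\crn}{\operatorname{cr}}
\newcommand{\inr}{\operatorname{int}}
\newcommand{\sm}{\setminus}
\newcommand{\dd}{\partial}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Malyutin's theorem that the satellites of any nontrivial knot~$K$ have positive upper density among prime non-split links ordered by crossing number. The proof clasps two parallel copies of~$K$ to a link and recovers the link by deleting them. It needs no JSJ theory and treats prime and composite~$K$ alike. The resulting bound equals the known one for the trefoil and improves it for every other knot.
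\end{abstract}

\maketitle

\section{Introduction}

By Thurston's work, a prime non-split link is hyperbolic unless its exterior is Seifert fibered or contains an essential torus. In the tables these exceptions are rare \cite{HTW98, Ki26}, and it was once expected that their share would tend to zero as the crossing number grows (see \cite[p.~119]{Ad94} for the conjecture on knots). Malyutin showed that the conjecture on knots is incompatible with additivity of the crossing number~\cite{Mal18}, and then disproved its analogue for links~\cite{Mal19}. Belousov and Malyutin~\cite{BM19} went on to disprove it for knots.

This paper gives a new proof of the main result of~\cite{Mal19}, in a somewhat stronger form. Let $P_n$ count the prime non-split links with at most $n$ crossings, let $S_n(K)$ count those of them that are satellites of a knot~$K$, and put $\lambda=\limsup_{n\to\infty}P_n^{1/n}$. We write $\crn$ for the crossing number.

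\begin{thm}\label{thm:main}
Every nontrivial knot $K$, prime or composite, satisfies
\[
\limsup_{n\to\infty}\frac{S_n(K)}{P_n}
~\ge~\frac{1}{1+\lambda^{4\crn(K)+6}}
~>~\frac{1}{1+(10.4)^{6\crn(K)}}
~>~10^{-7\crn(K)}.
\]
In particular, $S_n(K)/P_n$ does not tend to~$0$.
\end{thm}

The last two bounds are those of \cite[Theorem~1]{Mal19} for prime~$K$. They exceed the bounds $1/(1+(10.4)^{6(4\crn(K)+1)})$ and $10^{-26\crn(K)}$ given there for general~$K$, so all the density estimates of that theorem follow.\footnote{In \cite{Mal19} the first of the two general bounds is also stated to exceed the second. This is true for $\crn(K)\ge4$, since $1+(10.4)^{102}<10^{104}$ and $(10.4)^{24}<10^{26}$. For $\crn(K)=3$ the two numbers come in the opposite order. The upper limit exceeds both in all cases.} Since no satellite of the trefoil is hyperbolic, we also recover the following.

\begin{cor}
If $H_n$ counts the hyperbolic links with at most $n$ crossings, then
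\[
\liminf_{n\to\infty}\frac{H_n}{P_n}~<~1-\frac{1}{1+(10.4)^{18}}~<~1-10^{-19}.
\]
\end{cor}

We keep the counting scheme of \cite{Mal18, Mal19}: map the non-satellites injectively to prime satellites, adding a bounded number of crossings. The map in~\cite{Mal19} ties two strands of a link into the knot~$K$. Its injectivity is proved using the JSJ decomposition, the classification of Seifert pieces in link exteriors, Haken finiteness, and the Gordon--Luecke theorem. Primeness of the image uses prime tangles and a count of exceptional knots, and composite~$K$ needs a further cabling step. The shortest earlier proof we know combines \cite{Mal19} with a lemma of~\cite{BM19}. This removes the exceptional knots but retains the other steps.

Our contribution is a different map. It keeps the given link as a sublink and adds two new components. Injectivity then comes down to recognizing these components, which takes a few lines. To choose where to attach them, we borrow the observation on Wirtinger generators behind \cite[Lemma~1]{BM19}. One of them is attached much like a crossing circle of an augmented link~\cite{Ad86}.

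\begin{remark}
Because we add components, our argument does not reprove the theorem of~\cite{BM19}, in which only knots are counted.
\end{remark}

Beyond basic facts on spheres and arcs in~$S^3$, we use the Wirtinger presentation, the fact that a knot with cyclic group is trivial \cite[Sections 3.D and~4.B]{Ro76}, and Stoimenow's estimate
\begin{equation}\label{eq:growth}
\limsup_{n\to\infty}p_n^{1/n}~\le~\frac{\sqrt{13681}+91}{20}~<~10.4
\end{equation}
for the number $p_n$ of prime non-split links with exactly $n$ crossings (\cite{St04}, in the form used in \cite[Section~2]{Mal19}). Summing over crossing numbers gives $\lambda<10.4$. As in~\cite{Mal19}, this estimate only supplies the numerical constant. Any exponential bound on~$P_n$ would give positive upper density.

Section~\ref{sec:idea} reduces Theorem~\ref{thm:main} to three assertions, which are proved in Sections \ref{sec:i}--\ref{sec:iii}. We work in the smooth category. Links are unoriented, and two links are equivalent if a homeomorphism of~$S^3$ takes one to the other. The unknot is not counted as prime. Following~\cite{Mal19}, we call a link a \emph{satellite} of~$K$ if it lies in the interior of a solid torus whose core has type~$K$ and meets every meridional disk of that solid torus.

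\section{The idea of the proof of Theorem~\ref{thm:main}}\label{sec:idea}

The first definition lets us handle primeness and non-splitness together.

\begin{definition}[Trivial balls]
Let $X$ be a link. A $3$-ball $B\subset S^3$ with boundary transverse to~$X$ is \emph{$X$-trivial} if $B\cap X$ is empty or is a single unknotted arc in~$B$.
\end{definition}

Thus a link $X$ other than the unknot is prime and non-split exactly when every sphere meeting $X$ transversely in at most two points bounds an $X$-trivial ball. Such a sphere meets at most one component of~$X$, since it meets each component an even number of times.

\begin{definition}[Extensions of links]\label{def:ext}
Let $A\subset S^3$ be an annulus whose core has knot type~$K$, and write $C=\dd A=C_1\cup C_2$. Let $W$ be a tubular neighborhood of the core with $A\subset\inr(W)$. If $L$ is a link in $\inr(W)\sm C$, we call $L\cup C$ a \emph{$K$-extension} of~$L$. (The link $L$ may pierce~$A$.) The extension is \emph{anchored} if
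\begin{itemize}
\item[(a)] no ball disjoint from $L$ contains $C_1$ or $C_2$;
\item[(b)] no $L$-trivial ball contains $C_2$.
\end{itemize}
\end{definition}

\begin{prop}\label{prop:main}
The following hold for each nontrivial knot~$K$.
\begin{itemize}
\item[\rm(i)] Every $K$-extension is a satellite of~$K$. If links $L$ and $M$ are not satellites of~$K$ and have equivalent $K$-extensions, then $L$ and $M$ are equivalent.
\item[\rm(ii)] An anchored $K$-extension of a prime non-split link is prime and non-split.
\item[\rm(iii)] Every prime non-split link $L$ has an anchored $K$-extension with crossing number at most $\crn(L)+4\crn(K)+6$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=4\crn(K)+6$. To each prime non-split link that is not a satellite of~$K$, assign an extension given by~(iii). By (i) and~(ii), this is an injection into the set of prime non-split satellites of~$K$. Hence
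\[
S_{n+m}(K)~\ge~P_n-S_n(K)\qquad\text{for all }n.
\]
Let $s=\limsup_{n\to\infty}S_n(K)/P_n$. To prove the first inequality we may assume $s<1$. If $s<t<1$, then for all large $n$,
\[
tP_{n+m}~\ge~S_{n+m}(K)~\ge~P_n-S_n(K)~\ge~(1-t)P_n.
\]
Iterating gives $\lambda^m\ge(1-t)/t$, that is, $t\ge1/(1+\lambda^m)$. Letting $t$ decrease to~$s$ proves the first inequality. The second holds because $\lambda<10.4$ by~\eqref{eq:growth}, while $\crn(K)\ge3$ gives $m\le6\crn(K)$. The third follows from $(10.4)^6<2\cdot10^6$.
\end{proof}

\section{Proof of Assertion (i) of Proposition~\ref{prop:main}}\label{sec:i}

In the notation of Definition~\ref{def:ext}, each $C_i$ is homotopic in~$W$ to the core, so it meets every meridional disk of~$W$. Therefore
\begin{equation}\label{eq:sat}
\text{any link in $\inr(W)$ that contains $C_1$ or $C_2$ is a satellite of $K$.}
\end{equation}
In particular, $L\cup C$ is a satellite of~$K$.

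Suppose that $L\cup C$ is equivalent to a $K$-extension of~$M$. Then deleting some two components from $L\cup C$ leaves a link equivalent to~$M$. This link is not a satellite of~$K$, so by~\eqref{eq:sat} it contains neither $C_1$ nor~$C_2$. The two deleted components are therefore $C_1$ and~$C_2$, and what remains is~$L$. \qed

\section{Proof of Assertion (ii) of Proposition~\ref{prop:main}}\label{sec:ii}

We start with a two-component version of the classical fact that cable knots are prime~\cite{Schu53}.

\begin{lem}\label{lem:annulus}
The boundary $C$ of an annulus $A\subset S^3$ with knotted core is prime and non-split.
\end{lem}

\begin{proof}
Let $S$ be a sphere meeting $C$ transversely in at most two points, perturbed to be transverse to~$A$. Then $S\cap A$ consists of circles and at most one arc. Every circle on~$S$ is unknotted, whereas an essential circle on~$A$ is isotopic to the core. So each circle of $S\cap A$ bounds a disk in~$A$. If there is an arc~$\alpha$, its ends lie on one component of~$C$, and it cuts off a disk $\Delta\subset A$ with $\dd\Delta=\alpha\cup\beta$, where $\beta$ is an arc of~$C$. If there is no arc, put $\beta=\emptyset$.

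Removing all these disks from $A$ leaves a connected set that misses~$S$ and contains $C\sm\beta$. Hence $C\sm\beta$ lies on one side of~$S$, and the ball $B$ on the other side meets $C$ exactly in~$\beta$. If $\beta$ is nonempty, closing it up by $\alpha\subset\dd B$ gives the trivial knot~$\dd\Delta$, so $\beta$ is unknotted in~$B$. In either case $B$ is $C$-trivial.
\end{proof}

Now let $L'=L\cup C$ be an anchored $K$-extension of a prime non-split link~$L$. Let $S$ be a sphere meeting $L'$ transversely in at most two points, and let $B$ and $B'$ be the balls it bounds. We must show that one of them is $L'$-trivial. The sphere misses $L$ or misses~$C$.

\smallskip\noindent\textbf{Case A: $S$ misses $L$.}
As $L$ is non-split, we may assume $L\subset B$. Some $C_i$ misses~$S$, and by~(a) it is not contained in~$B'$. So $B$ contains~$C_i$ and is not $C$-trivial. By Lemma~\ref{lem:annulus}, $B'$ is $C$-trivial. Since $B'$ misses~$L$, it is $L'$-trivial.

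\smallskip\noindent\textbf{Case B: $S$ misses $C$.}
As $C$ is non-split, we may assume $C\subset B$. By~(b), $B$ is not $L$-trivial. Since $L$ is prime and non-split, $B'$ is $L$-trivial. Since $B'$ misses~$C$, it is $L'$-trivial. \qed

\section{Proof of Assertion (iii) of Proposition~\ref{prop:main}}\label{sec:iii}

Let $D\subset S^2$ be a minimal diagram of a prime non-split link~$L$. It is connected because $L$ is non-split. Orient $L$ arbitrarily, so that each arc of~$D$ determines a Wirtinger generator of $G=\pi_1(S^3\sm L)$.

\subsection{The choice of a crossing}
The following argument is from the proof of \cite[Lemma~1]{BM19}, where it is given for knots.

\begin{lem}\label{lem:crossing}
At some crossing $x$ of~$D$, the generator $a$ of the overpassing arc differs in~$G$ from the generator $b$ of an underpassing arc.
\end{lem}

\begin{proof}
Otherwise, as $D$ is connected, all the generators coincide and $G$ is cyclic. The abelianization of~$G$ has rank equal to the number of components, so $L$ is a knot with cyclic group. Then $L$ is trivial, a contradiction.
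\end{proof}

\subsection{The construction}
Thicken a minimal plane diagram of~$K$ to a narrow band parallel to the plane. This gives an annulus~$A$ with core of type~$K$ whose boundary $C=C_1\cup C_2$ has a diagram with $4\crn(K)$ crossings. Take $W$ as in Definition~\ref{def:ext}. Away from the crossings, choose a small box in $\inr(W)$ through which $C_1$ and $C_2$ run as two parallel segments. We will place $L$ in this box and leave $C$ fixed.

The arcs $a$ and $b$ of Lemma~\ref{lem:crossing} form a corner of a face of~$D$ at~$x$. Make this face the outer one, and draw $D$ between the two segments. From the two sides of the corner, push two thin fingers of~$D$ side by side through the outer face and just across~$C_2$. Push a third finger, disjoint from these, through the outer face and just across~$C_1$. Each finger creates two crossings. Let $L$ pass over $C$ at one of them and under $C$ at the other, so that the finger becomes a clasp (Figure~\ref{fig:clasps}).

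The two sides of a finger are oppositely oriented, so the crossing at which $C$ passes under a given finger can be given either sign. Orient $C_2$ and choose its two clasps so that it passes under $a$ and under $b$ with opposite signs.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,line width=1pt,
  halo/.style={preaction={draw=white,line width=5pt}}]
\draw (-3,1.3)--(3,1.3) node[right]{$C_2$};
\draw (-3,-1.1)--(3,-1.1) node[right]{$C_1$};
\draw[halo,rounded corners=5pt]
  (0.5,0)--(-0.5,0.9)--(-0.5,1.7)--(-1.3,1.7)--(-1.3,0);
\draw[halo,rounded corners=5pt]
  (-0.5,0)--(0.5,0.9)--(0.5,1.7)--(1.3,1.7)--(1.3,0);
\draw[halo,rounded corners=5pt]
  (-0.4,-0.7)--(-0.4,-1.5)--(0.4,-1.5)--(0.4,-0.7);
\draw[halo] (-0.75,1.3)--(-0.25,1.3);
\draw[halo] (1.05,1.3)--(1.55,1.3);
\draw[halo] (0.15,-1.1)--(0.65,-1.1);
\draw[-stealth] (1.3,0.7)--(1.3,0.4);
\draw[-stealth] (-1.3,0.7)--(-1.3,0.4);
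\draw[thin,fill=gray!15] (-1.8,-0.7) rectangle (1.8,0);
\node at (0,-0.35) {rest of $D$};
\node at (1.58,0.65) {$a$};
\node at (-1.58,0.65) {$b$};
\node at (0,0.8) {$x$};
\end{tikzpicture}
\caption{The three clasps. Outside the picture, $C_1$ and $C_2$ run in parallel along~$K$.}
\label{fig:clasps}
\end{figure}

Erasing $C$ from the new diagram leaves $D$, up to an isotopy of the plane. So we have a $K$-extension $L\cup C$ of~$L$, drawn with $\crn(L)+4\crn(K)+6$ crossings.

\subsection{The extension is anchored}
The conjugacy class of a loop in~$G$ is the product of the generators of the arcs it passes under, with exponents given by the crossing signs. Thus, suitably oriented, $C_1$ represents a single generator and $C_2$ represents~$ab^{-1}$.

Let $e\colon G\to\mathbb Z$ be the homomorphism sending every Wirtinger generator to~$1$. The class of~$C_1$ is nontrivial because $e$ sends it to~$1$. The class of~$C_2$ is nontrivial by Lemma~\ref{lem:crossing}. This proves~(a).

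Suppose that an $L$-trivial ball $B$ contains~$C_2$. The group $\pi_1(B\sm L)$ is trivial or generated by a meridian of~$L$. Hence $ab^{-1}$ is conjugate in~$G$ to $\mu^k$ for some Wirtinger generator~$\mu$ and some integer~$k$. Then $k=e(ab^{-1})=0$, so $a=b$, contrary to Lemma~\ref{lem:crossing}. This proves~(b) and completes the proof of Proposition~\ref{prop:main}. \qed

\begin{thebibliography}{HTW98}

\bibitem[Ad86]{Ad86}
C.~C. Adams, \emph{Augmented alternating link complements are hyperbolic}, in: Low-dimensional Topology and Kleinian Groups, London Math. Soc. Lecture Note Ser. 112, Cambridge Univ. Press, 1986, 115--130.

\bibitem[Ad94]{Ad94}
C.~C. Adams, \emph{The Knot Book}, W.~H. Freeman, New York, 1994.

\bibitem[BM19]{BM19}
Yu. Belousov and A. Malyutin, \emph{Hyperbolic knots are not generic}, arXiv:1908.06187.

\bibitem[HTW98]{HTW98}
J. Hoste, M. Thistlethwaite, and J. Weeks, \emph{The first 1,701,936 knots}, Math. Intelligencer \textbf{20} (1998), no.~4, 33--48.

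\bibitem[Ki26]{Ki26}
K. Kishimoto, \emph{A new table of prime non-split links and their geometric classification}, arXiv:2612.16549.

\bibitem[Mal18]{Mal18}
A.~V. Malyutin, \emph{On the question of genericity of hyperbolic knots}, arXiv:1612.03368.

\bibitem[Mal19]{Mal19}
A.~V. Malyutin, \emph{Hyperbolic links are not generic}, arXiv:1907.04458.

\bibitem[Ro76]{Ro76}
D. Rolfsen, \emph{Knots and Links}, Publish or Perish, Berkeley, 1976.

\bibitem[Schu53]{Schu53}
H. Schubert, \emph{Knoten und Vollringe}, Acta Math. \textbf{90} (1953), 131--286.

\bibitem[St04]{St04}
A. Stoimenow, \emph{On the number of links and link polynomials}, Q. J. Math. \textbf{55} (2004), 87--98.

\end{thebibliography}

\end{document}
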